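\documentclass{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\hE}{\widehat{\mathcal{E}}}
\newcommand{\hD}{\widehat{D}}
\newcommand{\hV}{\widehat{V}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Inv}{\mathcal{R}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Fil}{\mathcal{F}}
\newcommand{\Eu}{\mathsf{E}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\kk}{\mathfrak{k}}
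\newcommand{\s}{\mathfrak{s}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\dn}{\delta^{\nabla}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\End}{\mathrm{End}\,}
\newcommand{\vol}{\mathrm{v}}

\title{The Classification of Poisson Reductions for Field Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Poisson--Poincar\'e reduction divides a Hamiltonian field theory by a Lie group of symmetries. We assume no group and classify, locally, all the quotients with finite dimensional fibers to which the field equations and the Poisson bracket descend. If the base has dimension at least three, they are the quotients by Lie algebras of Hamiltonian symmetries. In dimension two, they are the quotients generated by a flat Lie algebra valued current. Each of these determines a Manin pair, whose homogeneous space is the fiber, and every Manin pair occurs. For first order theories with positive energy, the generators are vector fields on the configuration bundle.
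\end{abstract}

\textbf{70S05}; 70S10, 53D20, 53D17, 58A20.

\section{Introduction}

Hamiltonian reduction in Mechanics comes in two forms. The theorem of Marsden and Weinstein \cite{MW} restricts to a level set of a momentum map and divides by a group. Poisson reduction \cite{MR} may keep the whole phase space, and only asks that the bracket descend to a quotient. The second form needs no group. In fact, every Poisson manifold is locally a quotient of a symplectic one \cite{Weinstein}, so the Poisson reductions of mechanical systems are as varied as Poisson geometry itself.

In Field Theory, reduction at a level set of a multimomentum map requires restrictive hypotheses \cite{Blacker}, and this has motivated the reduction of brackets. Castrill\'on L\'opez and Marsden treated principal bundles \cite{CM}. Berbel and Castrill\'on L\'opez obtained Poisson--Poincar\'e reduction for a free and proper vertical action on any bundle \cite{BC}, and have recently studied subgroups, affine bundles and reconstruction \cite{BCsub,BCaff}. All these procedures start from a group of symmetries. Over a base of dimension two there are also reductions that do not. The Miura transformation is one; see Wilson \cite{Wilson} and Marshall and Semenov-Tian-Shansky \cite{MSTS} for the Galois group and the Poisson--Lie structure behind it. Others come from the Poisson--Lie symmetric models of Klim\v{c}\'ik and \v{S}evera \cite{KS,KSloop,Severa}, where a flat connection replaces the Noether current. Girelli, Pollack and Riello \cite{GPR} examine in several examples the tension between such symmetries and locality. It is natural to ask which other reductions a field theory can have.

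We prove that there are no others. We consider a Hamiltonian field theory over a base of dimension $n\geq 2$, and an arbitrary quotient with $k$-dimensional fibers to which the equations descend. The reduced variables may depend on derivatives of any order. If $n\geq3$, the bracket descends if and only if the fibers are the orbits of a $k$-dimensional Lie algebra of Hamiltonian symmetries (Theorem \ref{th:higher}). If $n=2$, it descends if and only if the fibers are generated by a flat current with values in a $k$-dimensional Lie algebra $\g$ (Theorem \ref{th:momentum}). In that case $\g$ is a Lagrangian subalgebra of a canonical quadratic Lie algebra $\dd$, and the original theory is a bundle with fiber $\DD/G$ over the reduced one (Theorem \ref{th:main} and Corollary \ref{cor:reconstruction}). For first order theories with positive energy, the generators are vertical vector fields on the configuration bundle (Theorem \ref{th:first}). Thus, for these theories, reduction by point symmetries is the only Poisson reduction when $n\geq 3$, and the non-commutative conservation laws of \cite{KS} account for all of them when $n=2$. This is a classical analogue of the fact that, under suitable hypotheses, subsystems of quantum field theories are the invariants of a group \cite{CDR}.

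Some ingredients are known. The first step for $n\geq3$ is the argument by which Marvan \cite{Marvan} excluded zero curvature representations in more than two variables. The passage from a Manin pair to a field theory with a flat current is due to Klim\v{c}\'ik and \v{S}evera, and our use of the Dorfman bracket follows \cite{Severa}. The main new point is the opposite passage, which produces the Lie algebra, the current and the double from the sole fact that the bracket descends. Our results are local, and need no analyticity or genericity. They do not cover gauge theories or quotients with infinite dimensional fibers.

The sections are arranged in the following way.
\begin{itemize}
\item Section \ref{sec:prelim} fixes the formalism and collects some facts on integration by parts.
\item Section \ref{sec:reductions} defines reductions and proves two lemmas that hold in every dimension.
\item Section \ref{sec:higher} classifies Poisson reductions for $n\geq3$.
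\item Section \ref{sec:momentum} constructs the momentum map of a Poisson reduction for $n=2$.
\item Section \ref{sec:manin} constructs the Manin pair, and describes reconstruction and reduction by stages.
\item Section \ref{sec:first} treats first order theories, and Section \ref{sec:examples} gives examples that realize every Manin pair.
\end{itemize}
Repeated indices are summed, and all objects are smooth. Neighborhoods are shrunk without mention. We use matrix notation for Lie groups.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Hamiltonian Field Theories}

Let $M\subset\R^n$ be open, with coordinates $x^0,\dots,x^d$, where $n=d+1\geq2$. The index $i$ runs from $0$ to $d$, the indices $j,l$ run from $1$ to $d$, and $I$ is a multi-index in the spatial directions $1,\dots,d$. Let $u=(u^A)=(q^a,p_a)$, and let $\E$ be the jet space with coordinates $(x^i,u^A_I)$, or an open subset of it. Functions and forms on $\E$ depend locally on finitely many coordinates. Vector fields may have infinitely many components. The spatial total derivatives are
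$$D_j=\frac{\partial}{\partial x^j}+u^A_{I+j}\frac{\partial}{\partial u^A_I}.$$
A vector field is \emph{vertical} if it annihilates the $x^i$. It is \emph{evolutionary} if it is vertical and commutes with $D_1,\dots,D_d$. An evolutionary field $Y$ is determined by the functions $Y(u^A)$, which are arbitrary. We write $\Omega^r$ for the \emph{vertical} $r$-forms, that is, the forms along the fibers of $\E\to M$, and $\delta$ for their differential. Total derivatives act on $\Omega^r$ as Lie derivatives and commute with $\delta$. See \cite{Anderson,Olver} for this calculus.

Put $\omega=\delta q^a\wedge\delta p_a$. For any function $f$, integration by parts gives a unique evolutionary field $X_f$, and some $\gamma^j_f\in\Omega^1$, such that
\begin{equation}\label{eq:Xf}
\delta f=i_{X_f}\omega+D_j\gamma^j_f,\qquad\text{and hence}\qquad\Lie_{X_f}\omega=-D_j\delta\gamma^j_f .
\end{equation}
The function $X_f(f')$ is the canonical Poisson bracket of $f'$ with $\int f\,d^dx$.

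A \emph{Hamiltonian field theory} is given by a function $h$ on $\E$, of any order. It defines $D_0=\partial/\partial x^0+X_h$. The integral manifolds of the distribution $\C$ spanned by $D_0,\dots,D_d$ are the solutions of the Hamilton equations. We regard vertical forms as forms on $\E$ that vanish on $\C$. By \eqref{eq:Xf}, the closed forms $\omega^0=\omega$ and $\omega^j=\delta\gamma^j_h$ satisfy
\begin{equation}\label{eq:conserved}
D_i\omega^i=0 .
\end{equation}
A \emph{symmetry} is a vertical field that commutes with all the $D_i$. If $Y=D_0$ or $Y=X_{f'}$, then $\Lie_Y\omega$ is a spatial divergence, and applying $\Lie_Y$ to \eqref{eq:Xf} gives
\begin{equation}\label{eq:comm}
[Y,X_f]=X_{Y(f)}.
\end{equation}

This setting contains the Hamiltonian systems of \cite{BC} whenever the hypersurfaces $x^0=\mathrm{const}$ are noncharacteristic. Let $L$ be a first order Lagrangian on a bundle $P\to M$ with coordinates $(x^i,q^a)$, and let $p^i_a=\partial L/\partial q^a_i$. If $\partial^2L/\partial q_0\partial q_0$ is invertible, take $p_a=p^0_a$ and $h=p_aq^a_0-L$, a function of $(x,q,q_j,p)$. Then $\omega^i=\delta q^a\wedge\delta p^i_a$. With $\vol_i=i_{\partial/\partial x^i}d^nx$, the form $\omega^i\wedge\vol_i$ is the pullback to $\E$ of the multisymplectic form. We call these theories \emph{first order}.

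\subsection*{Connections}

A \emph{$\C$-bundle} is a vector bundle $W$ of finite rank over an open subset of $\E$, with commuting covariant derivatives $\nabla_i$ along the $D_i$. The $\nabla_i$ act on $W$-valued vertical forms and vector fields. A $W$-valued vertical field $Z$ is called evolutionary if $\nabla_jZ=0$ for all $j$, that is, if $Z(u^A_I)=\nabla_IZ(u^A)$. For $\beta,\beta'\in\Omega^r(W)$ we write $\beta\equiv\beta'$ if $\beta-\beta'=\nabla_j\gamma^j$ for some $\gamma^j\in\Omega^r(W)$.

\begin{lemma}\label{lem:basic}
Let $W$ be a $\C$-bundle.
\begin{enumerate}[(i)]
\item $\nabla_1$ is injective on $\Omega^r(W)$ for $r\geq1$.
\item If $d\geq2$ and $\beta_1,\dots,\beta_d\in\Omega^1(W)$ satisfy $\nabla_j\beta_l=\nabla_l\beta_j$, then $\beta_j=\nabla_jb$ for some $b\in\Omega^1(W)$.
\item For each $\beta\in\Omega^1(W)$ there is a unique evolutionary $W$-valued field $Z$ with $\beta\equiv i_Z\omega$. We write $i_Z\omega=\Eu(\beta)=\Eu_A(\beta)\,\delta u^A$.
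\item For each $K\in\Omega^2(W)$ there are $K_A\in\Omega^1(W)$ such that $\Eu_A(i_YK)=K_A(Y)$ for every evolutionary field $Y$. Moreover, $K\equiv0$ if and only if all the $K_A$ vanish.
\item Let $T$ be a linear differential operator from functions on $M$ to sections of $W$. If $\nabla_1(T\varphi)=\varphi\, e$ for a section $e$ and all $\varphi$, then $T=0$ and $e=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Filter $\Omega^r(W)$ by the total number of derivatives in the factors $\delta u^A_I$. The leading part of a form is a polynomial in $r$ sets of variables $\xi^{(1)},\dots,\xi^{(r)}$, and $\nabla_j$ multiplies it by $\xi^{(1)}_j+\dots+\xi_j^{(r)}$. This proves (i). In (ii), the leading parts satisfy $\xi_jb_l=\xi_lb_j$. They are therefore of the form $\xi_jb'$, and we subtract and use induction.

For $\beta=\beta^I_A\delta u^A_I$, put $\Eu_A(\beta)=(-\nabla)_I\beta^I_A$. This expression vanishes on divergences, and $\beta\equiv\Eu_A(\beta)\delta u^A$, which proves (iii). For (iv), take $K_A=-(-\nabla)_I\,i_{\partial/\partial u^A_I}K$. Integration by parts in $2K=\delta u^A_I\wedge i_{\partial/\partial u^A_I}K$ gives $2K\equiv K_A\wedge\delta u^A$. Conversely, $K\equiv0$ implies $i_YK\equiv0$, so $K_A(Y)=0$ for all evolutionary $Y$. Finally, (v) holds because $\nabla_1\circ T$ has positive order unless $T=0$.
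\end{proof}

In particular, a function $c$ annihilated by all the $D_i$ is locally constant, since $\delta c=0$ by (i).

In a frame of $W$ we have $\nabla_i=D_i+\Gamma_i$. An \emph{extension} of $\nabla$ is a connection in all directions of $\E$ that agrees with $\nabla_i$ along $D_i$. Its vertical part is $\dn=\delta+b$, with $b\in\Omega^1(\End W)$. Its curvature is $R_i\wedge dx^i+R$, where
\begin{equation}\label{eq:curv}
R_i=[\dn,\nabla_i]=\delta\Gamma_i-\nabla_ib,\qquad R=(\dn)^2 .
\end{equation}
The Bianchi identity contains the equations
\begin{equation}\label{eq:bianchi}
\nabla_iR_{i'}=\nabla_{i'}R_i,\qquad \dn R_i+\nabla_iR=0 .
\end{equation}
Locally, an extension is pulled back from a finite dimensional manifold, so the usual theory of connections applies to it.

\subsection*{Manin Pairs}

A \emph{Manin pair} $(\dd,\g)$ is a real Lie algebra $\dd$ with a nondegenerate invariant symmetric form $\langle\cdot,\cdot\rangle$, together with a subalgebra $\g$ such that $\g^\perp=\g$. The form identifies $\dd/\g$ with $\g^*$. We denote the corresponding (local) Lie groups by $\DD$ and $G$.

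\section{Reductions of Finite Rank}\label{sec:reductions}

\begin{definition}\label{def:reduction}
A \textbf{reduction of rank $k$} on an open set $U\subset\E$ is a map $\pi:U\to\Y$ of manifolds over $M$ that is locally a projection $\Y\times\R^k\to\Y$, and for which the fields $D_i$ are projectable. We put $V=\ker T\pi$, and we denote by $\Inv$ the sheaf of functions annihilated by $V$. The reduction is \textbf{Poisson} if $X_f(f')\in\Inv$ for all $f,f'\in\Inv$.
\end{definition}

Like $\E$, the space $\Y$ is a projective limit of finite dimensional manifolds. In the terminology of \cite{KV}, $\pi$ is a differential covering. The reduced solutions are the integral manifolds of the projected fields $D_i$. We usually refer to a reduction by its bundle $V$.

If a Lie group acts freely, properly and vertically on $P$ and preserves $L$, then the quotient of $\E$ by this group is a Poisson reduction, by Noether's theorem and \eqref{eq:comm}. Its equations are the Poisson--Poincar\'e equations of \cite{BC} together with the flatness condition needed for reconstruction.

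The sheaf $\Inv$ contains the functions on $M$, and the forms $\delta f$, $f\in\Inv$, generate the annihilator of $V$ in $\Omega^1$. Hence $V$ is Poisson if and only if
$$[X_f,V]\subset V\qquad\text{for all }f\in\Inv .$$
Any reduction $V$ is a $\C$-bundle, with $\nabla_iv=[D_i,v]$. Its inclusion in the vertical tangent bundle is a $V^*$-valued vertical field $Z$ with $\nabla_iZ=0$. We put
$$\theta=i_Z\omega=\theta_A\,\delta u^A\in\Omega^1(V^*).$$
If $n=2$, the form $\gamma_f=\gamma^1_f$ is unique, and we put $\sigma_f=\gamma_f(Z)=\gamma_f|_V$. Evaluating \eqref{eq:Xf} on $Z$ gives
\begin{equation}\label{eq:sigma}
\theta(X_f)=\nabla_1\sigma_f\qquad\text{for }f\in\Inv .
\end{equation}

\begin{lemma}\label{lem:rigid}
Let $c:V^*\to W$ be a bundle map to a $\C$-bundle, with $\nabla_jc=0$ for all $j$. If $c(\theta)\equiv0$, then $c=0$.
\end{lemma}
\begin{proof}
The field $c(Z)$ is evolutionary and $c(\theta)=i_{c(Z)}\omega$. So $c(Z)=0$ by Lemma \ref{lem:basic}(iii). Since $Z$ is an inclusion, $c=0$.
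\end{proof}

The next lemma says that the reduced observables generate all infinitesimal variations of the fields.

\begin{lemma}\label{lem:indep}
Let $\alpha\in\Omega^1$. If $\alpha(X_f)=0$ for all $f\in\Inv$, then $\alpha=0$. If $n=2$, $v$ is a section of $V$, and $\alpha(X_f)+\langle\sigma_f,v\rangle=0$ for all $f\in\Inv$, then $\alpha=0$ and $v=0$.
\end{lemma}
\begin{proof}
For $\beta\in\Omega^1$, let $X_\beta$ be the evolutionary field with $i_{X_\beta}\omega=\Eu(\beta)$. If $n=2$, define $\gamma_\beta$ by $\beta=\Eu(\beta)+D_1\gamma_\beta$. Put
$$\Lambda(\beta)=\alpha(X_\beta)+\gamma_\beta(v),$$
where for the first assertion we take $v=0$ and omit the last term.

For fixed $\beta$, the map $c\mapsto\Lambda(c\beta)$ is a linear differential operator in the $D_j$. If $\beta=\delta f$ with $f\in\Inv$, it vanishes on every function $\varphi$ on $M$, because $\varphi\,\delta f=\delta(\varphi f)$. Its coefficients are therefore zero, and $\Lambda$ vanishes on the annihilator of $V$. So $\Lambda(\beta)=\bar\Lambda(\beta|_V)$ for a linear differential operator $\bar\Lambda$ in the $\nabla_j$, acting on sections of $V^*$.

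Now take $\beta=D_1\gamma$, for which $X_\beta=0$. We obtain $\bar\Lambda(\nabla_1\eta)=\langle\eta,v\rangle$ for every section $\eta=\gamma|_V$ of $V^*$. The left side has positive order in $\eta$ unless $\bar\Lambda=0$. Hence $\bar\Lambda=0$ and $v=0$. Then $\alpha$ vanishes on all evolutionary fields, and so $\alpha=0$.
\end{proof}

A first consequence is that a quotient never stays in the class of canonical theories.

\begin{corollary}\label{cor:nogo}
If a Poisson reduction has positive rank, then $\Y$ with its bracket is nowhere a Hamiltonian field theory in the sense of Section \ref{sec:prelim}.
\end{corollary}
\begin{proof}
Suppose that $\Y$ has canonical fields $y^B$. For $f\in\Inv$ we have $\delta f\equiv c_B\delta y^B$, where the $c_B$ are the variational derivatives of $f$ on $\Y$. They are constant linear combinations of the $X_f(y^B)$. Applying $\Eu$ gives $X_f(u^A)=\alpha^A(X_f)$, where $\alpha^A$ is a combination of the forms $D_I\delta y^B$ that does not depend on $f$. By Lemma \ref{lem:indep}, $\delta u^A=\alpha^A$. So every $\delta u^A_I$ vanishes on $V$, and $V=0$.
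\end{proof}

\section{Base of Dimension at Least Three}\label{sec:higher}

\begin{theorem}\label{th:higher}
Let $n\geq3$ and let $V$ be a reduction of rank $k$. Near any point, the symmetries contained in $V$ form a $k$-dimensional Lie algebra $\s$, a basis of which is a frame of $V$. The reduction is Poisson if and only if every element of $\s$ is Hamiltonian, that is, of the form $X_e$ for a function $e$. In that case $e$ is the density of a conservation law.
\end{theorem}
\begin{proof}
Choose a frame of $V$. Applying $\delta$ to $[\nabla_j,\nabla_l]=0$ gives $\nabla_j\delta\Gamma_l=\nabla_l\delta\Gamma_j$. By Lemma \ref{lem:basic}(ii) and \eqref{eq:curv}, there is an extension with $R_1=\dots=R_d=0$. Then \eqref{eq:bianchi} gives $\nabla_1R_0=0$ and $\nabla_1R=0$, so the extension is flat by Lemma \ref{lem:basic}(i). A parallel frame consists of symmetries. Any other symmetry in $V$, such as the bracket of two of them, has coefficients annihilated by the $D_i$, and these are constant. This proves the first assertion.

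If $v=X_e$ lies in $\s$ and $f\in\Inv$, then $[v,X_f]=X_{v(f)}=0$ by \eqref{eq:comm}. So $V$ is Poisson if all elements of $\s$ are Hamiltonian.

Conversely, let $V$ be Poisson, $v\in\s$ and $f\in\Inv$. Then $T\varphi=[X_{\varphi f},v]$ is a differential operator with values in $V$, and $\nabla_1(T\varphi)=0$. By Lemma \ref{lem:basic}(v), $[X_f,v]=0$. Therefore $K=\Lie_v\omega$ satisfies
$$i_{X_f}K=\Lie_v\,i_{X_f}\omega\equiv\Lie_v\delta f=0 .$$
Thus $K_A(X_f)=0$ for all $f\in\Inv$. Lemmas \ref{lem:indep} and \ref{lem:basic}(iv) give $\delta(i_v\omega)=K\equiv0$. This is the Helmholtz condition for $i_v\omega$. By the local exactness of the variational complex \cite[Section 5.4]{Olver}, with $x^0$ as a parameter, $v=X_e$ for some $e$. Finally, $X_{D_0e}=[D_0,v]=0$. By the same exactness, $D_0e$ is a spatial divergence.
\end{proof}

\section{The Momentum Map in Dimension Two}\label{sec:momentum}

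In this section $n=2$. Lemma \ref{lem:basic}(ii) is not available, and $V$ need not contain any symmetry. We shall see that the Poisson condition forces the obstruction to have a very special form. Put $\theta_1=\theta$ and $\theta_0=-i_Z\omega^1$. By \eqref{eq:conserved},
\begin{equation}\label{eq:thetaclosed}
\nabla_0\theta_1=\nabla_1\theta_0 .
\end{equation}

\subsection{Admissible Bundles}

Throughout this subsection, $V$ is a Poisson reduction.

\begin{definition}
A $\C$-bundle $W$ is \textbf{admissible} if it is equipped with additive operators $\LL_f$, $f\in\Inv$, on its sections such that
$$\LL_f(ce)=X_f(c)\,e+c\,\LL_fe,\qquad[\LL_f,\nabla_1]=0,$$
and such that $\varphi\mapsto\LL_{\varphi f}e$ is a linear differential operator on functions on $M$, for fixed $f$ and $e$.
\end{definition}

The bundles $V$ and $V^*$ are admissible, with $\LL_f=\Lie_{X_f}$.

\begin{proposition}\label{prop:key}
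Let $W$ be admissible. There are a unique extension of $\nabla$ and a unique bundle map $\rho:V^*\to\End W$ such that $\nabla_1\rho=0$ and $R_1=\rho(\theta)$. They satisfy
\begin{equation}\label{eq:Lf}
\LL_f=\nabla_{X_f}+\rho(\sigma_f).
\end{equation}
\end{proposition}
\begin{proof}
By Lemma \ref{lem:basic}(iii) and \eqref{eq:curv}, there is an extension with $R_1=i_{Z'}\omega$, where $Z'$ is an evolutionary field with values in $\End W$. Write $\LL_f=\nabla_{X_f}+B_f$, with $B_f$ a section of $\End W$. Since $\LL_f$ commutes with $\nabla_1$, we have $R_1(X_f)=\nabla_1B_f$. On the other hand, \eqref{eq:Xf} gives
$$R_1(X_f)=\omega(Z',X_f)=-Z'(f)+\nabla_1\big(\gamma_f(Z')\big).$$
Replacing $f$ by $\varphi f$, we obtain
$$\varphi\,Z'(f)=\nabla_1\big(\gamma_{\varphi f}(Z')-B_{\varphi f}\big).$$
By Lemma \ref{lem:basic}(v), $Z'(f)=0$ and $B_f=\gamma_f(Z')$ for all $f\in\Inv$. The first equation says that $Z'$ takes values in $V$. So $Z'=\rho(Z)$ for a bundle map $\rho$, which is $\nabla_1$-parallel because $Z$ and $Z'$ are. Then $R_1=\rho(\theta)$ and $B_f=\rho(\sigma_f)$.

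If $(b,\rho)$ and $(b',\rho')$ are two solutions, then $(\rho-\rho')(\theta)=\nabla_1(b'-b)$. Lemmas \ref{lem:rigid} and \ref{lem:basic}(i) give $\rho=\rho'$ and $b=b'$.
\end{proof}

From now on admissible bundles carry this extension. The map $\rho$ of $W=V^*$ defines a bilinear operation on $V^*$, which we write $[\xi,\eta]=\rho(\xi)\eta$.

\begin{proposition}\label{prop:lie}
The operation $[\cdot,\cdot]$ is a Lie bracket on $V^*$, and $\dn\theta=-\nabla_1\Phi$ for a unique $\Phi\in\Omega^2(V^*)$. The $2$-form
$$F=\theta_i\wedge dx^i+\Phi$$
satisfies $d^\nabla F=0$. For every admissible $W$, the map $\rho$ is a parallel representation of $V^*$, and the curvature of $W$ is $\rho(F)$.
\end{proposition}
\begin{proof}
\emph{Step 1: $\rho$ is parallel and preserves brackets.} Apply $\dn$ to $\nabla_1\rho=0$. By \eqref{eq:curv},
$$\nabla_1\dn\rho+c(\theta)=0,\qquad\text{where}\quad c(\xi)(\eta)=[\rho(\xi),\rho(\eta)]-\rho([\xi,\eta]).$$
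The map $c$ is $\nabla_1$-parallel, so $c=0$ by Lemma \ref{lem:rigid}. Then $\dn\rho=0$ by Lemma \ref{lem:basic}(i). Next, \eqref{eq:bianchi} and \eqref{eq:thetaclosed} give
$$(\nabla_0\rho)(\theta)=\nabla_1\big(R_0-\rho(\theta_0)\big).$$
The same two lemmas show that $\nabla_0\rho=0$ and $R_0=\rho(\theta_0)$.

\emph{Step 2: the bracket is skew.} Put $K=\dn\theta$ and $S(\xi,\eta)=[\xi,\eta]+[\eta,\xi]$. Let $f\in\Inv$. The Cartan formula and \eqref{eq:Lf} give
$$i_{X_f}K+\dn\big(\theta(X_f)\big)=\Lie_{X_f}\theta-[\sigma_f,\theta].$$
The field $X_f$ preserves the tautological field $Z$. So \eqref{eq:Xf} gives $\Lie_{X_f}\theta=-\nabla_1(i_Z\delta\gamma_f)\equiv0$. By \eqref{eq:sigma} and \eqref{eq:curv},
$$\dn\big(\theta(X_f)\big)=\nabla_1\dn\sigma_f+[\theta,\sigma_f]\equiv[\theta,\sigma_f].$$
Hence $i_{X_f}K+S(\sigma_f,\theta)\equiv0$. Applying $\Eu_A$, we get
$$K_A(X_f)+S(\sigma_f,\theta_A)=0\qquad\text{for all }f\in\Inv .$$
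Lemma \ref{lem:indep}, applied to each component, gives $K_A=0$ and $S(\cdot,\theta_A)=0$. By Lemma \ref{lem:basic}(iv), $K=-\nabla_1\Phi$ for some $\Phi$, which is unique. By Lemma \ref{lem:rigid}, $S=0$. The identity $c=0$ for $W=V^*$ is now the Jacobi identity.

\emph{Step 3: the curvature.} We have $\dn R_1=\rho(K)=-\nabla_1\rho(\Phi)$. So \eqref{eq:bianchi} gives $\nabla_1(R-\rho(\Phi))=0$, and $R=\rho(\Phi)$. Thus the curvature of $W$ is $\rho(F)$.

We now use the following fact about a $V^*$-valued form $\Xi$ of degree at least two:
\begin{equation}\label{eq:principle}
i_{D_1}\Xi=0\quad\text{and}\quad i_{D_1}d^\nabla\Xi=0\qquad\Longrightarrow\qquad\Xi=0 .
\end{equation}
Indeed, $\Xi=dx^0\wedge\Xi'+\Xi''$ with $\Xi',\Xi''$ vertical of positive degree, and both are annihilated by $\nabla_1$ by the Cartan formula. Take $\Xi=d^\nabla F$. The equation $i_{D_1}\Xi=0$ consists of \eqref{eq:thetaclosed} and $\dn\theta+\nabla_1\Phi=0$. Also $d^\nabla\Xi=[F\wedge F]=0$, since the bracket is skew. Hence $d^\nabla F=0$.
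\end{proof}

\subsection{The Construction of the Momentum Map}

Let $\g$ be a Lie algebra. A \emph{flat current} is a $\g$-valued form $J=J_0dx^0+J_1dx^1$ on $U$ such that
$$D_0J_1-D_1J_0+[J_0,J_1]=0 .$$
It makes $U\times\g$ a $\C$-bundle, with $\nabla_i=D_i+\ad J_i$. By Lemma \ref{lem:basic}(iii), there are a unique evolutionary $\g$-valued field $Z_J$ and a unique $s\in\Omega^1\otimes\g$ such that
\begin{equation}\label{eq:momentum}
i_{Z_J}\omega=\delta J_1-\nabla_1s .
\end{equation}
Explicitly, $Z_J$ is given by the Hamilton equations of $J_1$, with $D_1$ replaced by $\nabla_1$ in the variational derivative and in the prolongation. Flatness gives $\nabla_0\delta J_1=\nabla_1\delta J_0$. Together with \eqref{eq:conserved}, this shows that $i_{\nabla_0Z_J}\omega\equiv0$. So $\nabla_0Z_J=0$ as well.

\begin{definition}
A flat current $J$ is a \textbf{momentum map} for a reduction $V$ if $\zeta\mapsto\langle\zeta,Z_J\rangle$ is an isomorphism of $\g^*$ onto $V$ at every point.
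\end{definition}

A momentum map identifies the $\C$-bundles $V^*$ and $U\times\g$, in such a way that $Z=Z_J$.

\begin{theorem}\label{th:momentum}
Let $n=2$. A reduction is Poisson if and only if it has a momentum map near every point. Locally, the momentum map is unique up to isomorphisms of $\g$ and gauge transformations $J_i\mapsto g^{-1}J_ig+g^{-1}D_ig$, where $g:U\to G$.
\end{theorem}
\begin{proof}
Let $V$ be Poisson. The bracket, the connection of $V^*$ and the form $F$ are locally pulled back from a finite dimensional ball. Trivialize $V^*$ by parallel transport along rays. The bracket is then constant, and defines a Lie algebra $\g$. The connection form is an integral of the curvature $\ad F$ along rays, so it equals $\ad\A_0$ for a $\g$-valued $1$-form $\A_0$. The difference between $F$ and the curvature of $\A_0$ has values in the center of $\g$. It is closed, because both forms satisfy the Bianchi identity. Adding a central primitive to $\A_0$, we obtain
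\begin{equation}\label{eq:A}
\A=J_i\,dx^i+s,\qquad\nabla=d+\ad\A,\qquad d\A+\tfrac12[\A\wedge\A]=F,
\end{equation}
with $s$ vertical. The components of the last equation say that $J$ is flat and that $\theta_i=\delta J_i-\nabla_is$. Hence $Z_J=Z$, and $J$ is a momentum map.

Conversely, let $J$ be a momentum map and $f\in\Inv$. By \eqref{eq:sigma} and \eqref{eq:momentum},
$$X_f(J_1)=\nabla_1\epsilon,\qquad\text{where}\quad\epsilon=\sigma_f+s(X_f).$$
So the operator $\LL=\Lie_{X_f}+\ad\,\epsilon$ on $\g$-valued tensors commutes with $\nabla_1$, and $\LL\,\delta J_1=\nabla_1\delta\epsilon\equiv0$. Applying $\LL$ to \eqref{eq:momentum} and using \eqref{eq:Xf}, we get $i_{\LL Z_J}\omega\equiv0$. As $\LL Z_J$ is evolutionary, it vanishes. Thus $[X_f,Z_J]=-[\epsilon,Z_J]$, which shows that $[X_f,V]\subset V$.

Finally, let $J'$ be any momentum map, with Lie algebra $\g'$, and put $\A'=J'+s'$, with $s'$ as in \eqref{eq:momentum}. The extension $d+\ad\A'$ on $V^*$ has $R_1=\ad\theta$. By the uniqueness in Proposition \ref{prop:key}, this extension and the bracket of $\g'$ are the canonical ones. The curvature of $\A'$ is $F$, by \eqref{eq:principle} applied to the difference. So the two trivializations of $V^*$ differ by a function $m$ with values in the isomorphisms $\g\to\g'$, and $m^{-1}dm$ has values in the inner derivations. After a gauge transformation $m$ is constant, and we use it to identify $\g$ with $\g'$. Then $\A'-\A$ is central and closed, and a central gauge transformation removes it.
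\end{proof}

\begin{corollary}\label{cor:abelian}
For $n=2$, a Poisson reduction is locally spanned by symmetries if and only if $\g$ is abelian.
\end{corollary}
\begin{proof}
If $\g$ is abelian, then $\nabla_i=D_i$ and the components of $Z_J$ are symmetries. Conversely, in the frame of $V^*$ dual to a frame of symmetries we have $\Gamma_i=0$. Then $b=0$ and $\rho=0$ are the data of Proposition \ref{prop:key}.
\end{proof}

\section{Poisson Reduction and Manin Pairs}\label{sec:manin}

Let $n=2$, let $V$ be a Poisson reduction of rank $k$, and let $\A$ be as in \eqref{eq:A}. Take $G$ simply connected. Consider the principal bundle $\tau:\hE=U\times G\to U$ with the connection
$$\Theta=g^{-1}dg+\Ad_{g^{-1}}\A .$$
The horizontal lifts $\hD_i$ of the $D_i$ satisfy $\hD_ig=-J_ig$, and they commute because $J$ is flat. Vertical forms and symmetries on $\hE$ are defined as on $\E$, and we omit $\tau^*$ from the notation. The form $\vartheta=\Ad_g\Theta=\delta g\,g^{-1}+s$ is vertical and $V^*$-valued, and a direct computation gives
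\begin{equation}\label{eq:vartheta}
\nabla_i\vartheta=-\delta J_i+\nabla_is=-\theta_i .
\end{equation}

\begin{lemma}\label{lem:inj}
$\hD_1$ is injective on vertical $1$-forms on $\hE$. In particular, a function annihilated by $\hD_0$ and $\hD_1$ is locally constant.
\end{lemma}
\begin{proof}
Write a vertical $1$-form as $\langle c,\vartheta\rangle+\beta$, where $c$ is a section of $\tau^*V$ and $\beta$ is a combination of the $\delta u^A_I$. By \eqref{eq:vartheta}, its derivative is $\langle\nabla_1c,\vartheta\rangle-\langle c,\theta\rangle+\hD_1\beta$. If this vanishes, then $\nabla_1c=0$ and $\hD_1\beta=\langle c,\theta\rangle$. The right side contains only undifferentiated $\delta u^A$, so $\beta=0$. Hence $\langle c,Z(u^A)\rangle=0$. Repeated differentiation gives $\langle c,Z\rangle=0$, that is, $c=0$.
\end{proof}

Let $\hV=(T\tau)^{-1}(V)$. It has rank $2k$, and it is tangent to the fibers of $\hE\to\Y$.

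\begin{proposition}\label{prop:frame}
Locally, $\hV$ has a frame of symmetries.
\end{proposition}
\begin{proof}
By \eqref{eq:thetaclosed}, the formula
$$\nabla_i(v,\eta)=\big(\nabla_iv,\ \nabla_i\eta-\theta_i(v)\big)$$
makes $W=V\oplus V^*$ a $\C$-bundle over $U$. By \eqref{eq:vartheta}, the isomorphism
\begin{equation}\label{eq:iso}
\hV\to\tau^*W,\qquad w\mapsto\big(T\tau(w),-\vartheta(w)\big),
\end{equation}
carries $[\hD_i,\cdot]$ to $\nabla_i$. For $f\in\Inv$ put
$$\LL_f(v,\eta)=\big([X_f,v],\ \Lie_{X_f}\eta-(i_v\delta\gamma_f)|_V\big).$$
The commutator $[\nabla_1,\LL_f]$ sends $(v,\eta)$ to $\big(0,-i_v(D_1\delta\gamma_f+\Lie_{X_f}\omega)|_V\big)$, which is zero by \eqref{eq:Xf}. So $W$ is admissible.

By Proposition \ref{prop:lie} and \eqref{eq:A}, the connection $\nabla-\rho(\A)$ on $W$ is flat, and $\rho(\xi)$ is parallel for it for each constant $\xi\in\g$. In a parallel frame, $W=U\times W_0$, the map $\rho$ is a constant representation of $\g$ on $W_0$, and $\nabla_i=D_i+\rho(J_i)$. Integrate $\rho$ to $G$. The sections $\rho(g)\nu$ of $\tau^*W$, with $\nu\in W_0$, are annihilated by the $\nabla_i$. Under \eqref{eq:iso} they give the required symmetries.
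\end{proof}

\begin{theorem}\label{th:main}
Let $n=2$ and let $V$ be a reduction of rank $k$. Near any point, the following are equivalent:
\begin{enumerate}[(i)]
\item $V$ is Poisson.
\item $V$ has a momentum map.
\item There are a Manin pair $(\dd,\g)$, a principal $G$-bundle $\tau:\hE\to U$ with a connection $\Theta$ whose horizontal lifts $\hD_i$ commute, and an action of $\dd$ on $\hE$ by symmetries, with these properties. The action extends that of $\g$, a basis of $\dd$ is a frame of $(T\tau)^{-1}(V)$, and for all $w,w'\in\dd$,
\begin{equation}\label{eq:manin}
i_w\omega=\hD_1\langle w,\Theta\rangle,\qquad\langle w,\Theta(w')\rangle+\langle w',\Theta(w)\rangle=\langle w,w'\rangle .
\end{equation}
\end{enumerate}
The Manin pair is determined by $V$ up to isomorphism, and $\dim\dd=2k$.
\end{theorem}
\begin{proof}
The equivalence of (i) and (ii) is Theorem \ref{th:momentum}. Assume them, and let $\dd$ be the space of symmetries in $\hV$. By Proposition \ref{prop:frame} and Lemma \ref{lem:inj}, it has dimension $2k$. It is a Lie algebra because $\hV$ is involutive, and it contains the generators $\g$ of the principal action.

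For $w\in\dd$, the section $v_w=T\tau(w)$ of $\tau^*V$ is annihilated by the $\nabla_i$. Put $\alpha_w=-\langle v_w,\vartheta\rangle$. By \eqref{eq:vartheta},
\begin{equation}\label{eq:alpha}
\hD_1\alpha_w=i_w\omega,\qquad\hD_0\alpha_w=-i_w\omega^1 .
\end{equation}
Define $\langle w,w'\rangle=\alpha_w(w')+\alpha_{w'}(w)$. This function is constant, by \eqref{eq:alpha} and the skew symmetry of $\omega$ and $\omega^1$. Under \eqref{eq:iso} it is the natural split form on $V\oplus V^*$. So it is nondegenerate, and $\g$, which corresponds to $V^*$, satisfies $\g^\perp=\g$. For $\xi\in\g$ we have $\langle w,\xi\rangle=-\langle v_w,\Ad_g\xi\rangle$. Hence $\alpha_w=\langle w,\Theta\rangle$, and \eqref{eq:manin} holds.

It remains to prove that the form is invariant. Since $\delta\omega=0$,
$$\hD_1\big(\Lie_w\alpha_{w'}-i_{w'}\delta\alpha_w\big)=\Lie_wi_{w'}\omega-i_{w'}\Lie_w\omega=i_{[w,w']}\omega .$$
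By Lemma \ref{lem:inj}, $\alpha_{[w,w']}=\Lie_w\alpha_{w'}-i_{w'}\delta\alpha_w$. Therefore
\begin{align*}
\langle[w,w'],w''\rangle+\langle w',[w,w'']\rangle&=(\Lie_w\alpha_{w'})(w'')+\alpha_{w'}([w,w''])\\
&\quad+(\Lie_w\alpha_{w''})(w')+\alpha_{w''}([w,w'])\\
&=w\big(\langle w',w''\rangle\big)=0 .
\end{align*}
This proves (iii).

Now assume (iii). A count of ranks gives $\dim\g=k$. In a local trivialization, $\Theta$ is given by a form $\A=J+s$ with $J$ a flat current and $s$ vertical. Put $\theta'=\delta J_1-\nabla_1s$. As in \eqref{eq:vartheta}, the first equation of \eqref{eq:manin} reads
$$i_w\omega=-\langle w,\Ad_{g^{-1}}\theta'\rangle .$$
The functionals $\langle w,\cdot\rangle$ exhaust $\g^*$, so $\theta'$ contains only undifferentiated $\delta u^A$. That is, $\theta'=i_{Z_J}\omega$. Consequently
\begin{equation}\label{eq:project}
T\tau(w)=-\langle w,\Ad_{g^{-1}}Z_J\rangle,
\end{equation}
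since both sides agree on the $u^A$ and commute with total differentiation in $x^1$. So $J$ is a momentum map.

By Theorem \ref{th:momentum}, $J$ is unique up to gauge and isomorphism, and it determines $s$. Hence $(\hE,\Theta)$ is determined by $V$. By Lemma \ref{lem:inj}, $\dd$ is the space of all symmetries in $\hV$, and its form is determined by \eqref{eq:manin}.
\end{proof}

The last two results of this section cover all dimensions. For $n\geq3$, let $\mathbb{S}$ be a Lie group with Lie algebra $\s$.

\begin{corollary}\label{cor:reconstruction}
Let $V$ be a Poisson reduction. Locally, $U=\Y\times\mathbb{S}$ if $n\geq3$, and $U=\Y\times\DD/G$ if $n=2$. The space $\Y$ carries a connection along the $D_i$, flat and with values in $\s$ or in $\dd$ respectively. The solutions that lie over a reduced solution are the parallel sections of this connection.
\end{corollary}
\begin{proof}
Let $n=2$. The algebra $\dd$ acts simply transitively, in the infinitesimal sense, on the fibers of $\hE\to\Y$. Its flows, started from a local section, identify $\hE$ locally with $\Y\times\DD$, so that $\dd$ acts by left invariant fields. The $\hD_i$ commute with these fields. Hence $\hD_i$ is the sum of its projection to $\Y$ and a right invariant field that depends on the point of $\Y$. These fields define the connection, which is flat because the $\hD_i$ commute. Now divide by $G$. For $n\geq3$, argue in the same way with $U$ and $\s$.
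\end{proof}

\begin{corollary}[Reduction by stages]\label{cor:stages}
Let $V$ be a Poisson reduction. Every reduction $V'\subset V$ is Poisson. Locally, these reductions correspond bijectively to the subalgebras of $\s$ if $n\geq3$, and to the subalgebras $\kk$ with $\g\subset\kk\subset\dd$ if $n=2$. In the second case, the Manin pair of $V'$ is $(\kk/\kk^\perp,\g/\kk^\perp)$.
\end{corollary}
\begin{proof}
Let $n=2$. The preimage of $V'$ in $\hV=\hE\times\dd$ is given by a map from $\hE$ to a Grassmannian of $\dd$. This map is annihilated by the $\hD_i$, so it is constant by Lemma \ref{lem:inj}. Its value $\kk$ contains $\g$, and is a subalgebra because $V'$ is involutive. Conversely, by Corollary \ref{cor:reconstruction}, each such $\kk$ defines a reduction: divide the factor $\DD$ by the subgroup of $\kk$ instead of by $G$.

By invariance of the form, $\kk^\perp$ is an ideal of $\kk$, and it is contained in $\g^\perp=\g$. The annihilator of $\kk^\perp$ in $\g^*=\dd/\g$ is $\kk/\g$. So \eqref{eq:project} shows that $J$ modulo $\kk^\perp$ is a momentum map for $V'$. The algebra $\kk/\kk^\perp$ acts on the quotient of $\hE$ by the subgroup of $\kk^\perp$, and satisfies (iii) of Theorem \ref{th:main} there. For $n\geq3$, the same argument with a Grassmannian gives a subalgebra of $\s$, and Theorem \ref{th:higher} applies.
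\end{proof}

\section{First Order Theories}\label{sec:first}

So far, the generators of a reduction may depend on derivatives of any order. We now show that a positivity condition confines them to the configuration bundle $P$. For a first order theory and $\kappa\in\R^d$, consider the Hermitian matrix
$$\mathsf{H}(\kappa)=\begin{pmatrix}\kappa_j\kappa_l\,h_{q_jq_l}&-\sqrt{-1}\,\kappa_j\,h_{q_jp}\\[2pt]\sqrt{-1}\,\kappa_j\,h_{pq_j}&h_{pp}\end{pmatrix},$$
where subscripts of $h$ denote partial derivatives.

\begin{definition}
A first order theory has \textbf{positive energy} if $\mathsf{H}(\kappa)$ is positive definite for all $\kappa\neq0$.
\end{definition}

Completing the square in the Legendre transformation shows that this holds if $L_{q_0q_0}$ is positive definite and $\kappa_j\kappa_lL_{q_jq_l}$ is negative definite for $\kappa\neq0$. Examples are wave maps into Riemannian manifolds, with any potential, and the $SO(3)$-strand of \cite{BC} with positive definite tensors.

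\begin{theorem}\label{th:first}
Let $V$ be a Poisson reduction of a first order theory with positive energy. The following holds locally.
\begin{enumerate}[(i)]
\item If $n\geq3$, every element of $\s$ is the prolongation of a vertical vector field $Q^a(x,q)\,\partial/\partial q^a$ on $P$.
\item If $n=2$, there is a gauge in which $Z_J(q^a)=Q^a(x,q)$ and
$$\A=Q^ap^i_a\,\vol_i+\beta,$$
where $Q$ is a $\g$-valued vertical vector field on $P$ and $\beta$ is a $\g$-valued $1$-form on $P$.
\end{enumerate}
\end{theorem}
\begin{proof}
If $n=2$, we work on $\hE$ with $w\in\dd$. If $n\geq3$, we take $\hE=U$ and $w\in\s$, and omit $\vartheta$. Give weight $|I|$ to $\delta q_I$, weight $|I|+1$ to $\delta p_I$, and weight $0$ to the components of $\vartheta$. Let $\Fil_m$ be the span of these forms with weight at most $m$. The Hamilton equations and \eqref{eq:vartheta} give $\hD_i\Fil_m\subset\Fil_{m+1}$. For $m\geq1$, the map induced by $\hD_1$ on $\Fil_m/\Fil_{m-1}$ is injective.

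Suppose that, near the given point,
\begin{equation}\label{eq:order}
\Lie_w\delta q^a\in\Fil_r,\qquad\Lie_w\delta p_a\in\Fil_{r+1},
\end{equation}
for some $r\geq1$. We claim that \eqref{eq:order} also holds with $r-1$ in place of $r$. If $n=2$, then $\hD_1\Lie_w\Theta=-\Lie_w(\Ad_{g^{-1}}\theta)$ lies in $\Fil_{r+1}$, so $\Lie_w\Theta\in\Fil_r$. Thus, in both cases, $\Lie_w\Fil_m\subset\Fil_{m+r}$ for all $m$.

Take the leading terms of $\Lie_w\delta u^A$ and of $\hD_0\delta u^A$, and replace $\delta u^B_I$ by $(\sqrt{-1}\,\kappa)^I\delta u^B$. This defines matrices $\mathsf{S}(\kappa)$ and $\mathsf{T}(\kappa)$. Both operators raise the weight by at least one, so terms in which they differentiate a coefficient are of lower weight. Leading terms therefore compose as these matrices do. We have
$$\mathsf{T}=\mathbb{J}\mathsf{H},\qquad\mathsf{S}=\mathbb{J}\mathsf{B},\qquad\mathbb{J}=\begin{pmatrix}0&1\\-1&0\end{pmatrix},$$
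where $\mathsf{B}$ is the leading symbol of the linearization of the coefficients of $i_w\omega$. These matrices have three properties.

\emph{First, $\mathsf{S}\mathsf{T}=\mathsf{T}\mathsf{S}$}, because $w$ commutes with $\hD_0$.

\emph{Second, $\mathsf{B}$ is Hermitian.} If $n\geq3$, put $K=\delta(i_w\omega)$. If $n=2$, put $K=\dn\theta$. In the latter case \eqref{eq:project} shows that the differentials of the coefficients of $i_w\omega$ equal $\langle v_w,\dn\theta_A\rangle$ modulo $\vartheta$. In both cases $K\equiv0$, by Theorem \ref{th:higher} and Proposition \ref{prop:lie}. The equations $K_A=0$ say that the linearization is formally self-adjoint, so its leading symbol is Hermitian.

\emph{Third, $\mathsf{S}$ is nilpotent.} Locally, $\hE$ is the product of $\Y$ and a finite dimensional manifold with coordinates $z^\nu$. Choose finitely many functions $f_\mu$ on $\Y$ such that the $u^A$ and the $w(z^\nu)$ are functions of the $f_\mu$ and $z^\nu$. The span of the $\delta f_\mu$ and $\delta z^\nu$ is invariant under $\Lie_w$, contains the $\delta u^A$, and lies in some $\Fil_m$. Hence the weight of $\Lie_w^N\delta u^A$ is bounded independently of $N$. Since $r\geq1$, this forces $\mathsf{S}^N=0$ for large $N$.

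The first two properties give $\mathsf{S}^*\mathsf{H}+\mathsf{H}\mathsf{S}=-\mathsf{B}\mathbb{J}\mathsf{H}+\mathsf{H}\mathbb{J}\mathsf{B}=0$. So $\mathsf{S}(\kappa)$ is skew-adjoint for the positive definite form $\mathsf{H}(\kappa)$, and is diagonalizable. Being nilpotent, it vanishes. This proves the claim, and by induction \eqref{eq:order} holds with $r=0$.

If $n\geq3$, it follows that $w(q^a)$ depends only on $(x,q)$. Since $w$ commutes with the $D_i$, and $p$ is a function of $x$, $q$ and the $D_iq$, this proves (i).

Let $n=2$. The $v_w$ span $V$. So $\dn Z(q^a)$ is a combination of the $\delta q$, and $\dn Z(p_a)$ is a combination of the $\delta q$, $\delta q_1$ and $\delta p$. Therefore
$$-\nabla_1\Phi=\dn\theta=\dn Z(q^a)\wedge\delta p_a-\dn Z(p_a)\wedge\delta q^a$$
has total weight at most one. As in Lemma \ref{lem:basic}(i), $\nabla_1$ raises the weight of a nonzero form by exactly one. Hence $\Phi$ is a combination of the $\delta q^a\wedge\delta q^b$, and $F$ restricts to zero on the fibers of $U\to P$. After a gauge transformation, $\A$ itself restricts to zero on these fibers. Let $Y$ be tangent to them. Then $Y(Z(q^a))=\dn Z(q^a)(Y)=0$, so $Z(q^a)=Q^a(x,q)$. Moreover,
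$$\Lie_Y\A=i_YF=\theta_i(Y)\,dx^i=Q^a\,Y(p^i_a)\,\vol_i .$$
Thus $\beta=\A-Q^ap^i_a\vol_i$ is pulled back from $P$.
\end{proof}

\begin{remark}
If the fields in (i) integrate to a free and proper action on $P$ that preserves $L$, the quotient is the Poisson--Poincar\'e reduction of \cite{BC}. In general, the action is only locally free on a jet space. In (ii), the term $Q^ap^i_a\vol_i$ is the Poisson $(n-1)$-form $\theta_Q$ of \cite{CM,BC}, and the flatness of $\A$ along solutions is a non-commutative conservation law of the kind introduced in \cite{KS}.
\end{remark}

\begin{remark}
Positivity cannot be omitted. For $L=q^1_0q^2_0-q^1_jq^2_j$, the transformations $q^1\mapsto q^1+\varepsilon q^2_1$, $q^2\mapsto q^2$ are Hamiltonian symmetries. They define a Poisson reduction of rank one on the set $q^2_1\neq0$, and they do not come from $P$.
\end{remark}

\section{Examples: the Miura Transformation and Strands}\label{sec:examples}

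Let $n=2$ and consider the free field, $h=\frac12(p^2+q_1^2)$. The function $y=p+q_1$ satisfies $D_0y=D_1y$. Let $\g$ have a basis $e_1,e_2$ with $[e_1,e_2]=e_2$. Then $J_0=J_1=ye_1+e_2$ is a flat current, and $\delta J_1\equiv e_1\delta p+e_2\delta q$. Hence
$$Z_J(q)=e_1,\qquad Z_J(p)=Z_J(q_1)=-e_2,\qquad Z_J(D_1y)=-2ye_2 .$$
So $J$ is a momentum map for the reduction of rank two with reduced variables $p-q_1$ and $D_1y-\frac12y^2$. The second of these is the Miura transformation. By Corollary \ref{cor:abelian}, this reduction is not spanned by symmetries.

The next construction shows that Theorem \ref{th:main} is sharp. The models are those of \cite{KSloop,Severa}.

\begin{proposition}
Every Manin pair is the Manin pair of a Poisson reduction of a first order theory with positive energy.
\end{proposition}
\begin{proof}
Let $N$ be a small neighborhood of the base point in $G\backslash\DD$, and let $w_N$ be the vector field induced by the left invariant field $w\in\dd$. The bundle $N\times\dd$ is an exact Courant algebroid, and is therefore locally standard \cite[Section 2]{Severa}. This means that there are $1$-forms $a_w$ on $N$, linear in $w$, such that $w\mapsto w_N+a_w$ is an isomorphism $\dd\to TN\oplus T^*N$ at each point, and
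$$a_w(w'_N)+a_{w'}(w_N)=\langle w,w'\rangle,\qquad a_{[w,w']}=\Lie_{w_N}a_{w'}-i_{w'_N}da_w .$$
Take $P=M\times N$, and define a $\dd$-valued function $\mu$ by $\langle\mu,w\rangle=p(w_N)+a_w(q_1)$. Then $q_1=\mu_N$ and $p=a_\mu$. So $(x,q,\mu,D_1\mu,\dots)$ are coordinates on $\E$. For $\epsilon:M\to\dd$ and $f=\langle\epsilon,\mu\rangle$, the two identities above give the current algebra relations of \cite{AS}:
$$X_f(q)=\epsilon_N,\qquad X_f(\mu)=D_1\epsilon+[\mu,\epsilon].$$
The same formulas then hold for any function $f$ of $x$ and the jets of $\mu$, with $\epsilon$ its variational derivative. Let $h$ be a positive definite quadratic form in $\mu$. The theory has positive energy, and forgetting $q$ is a Poisson reduction.

To identify its Manin pair, let $\hE$ be the space of spatial jets of a $\DD$-valued field $\ell$. It maps to $\E$ by $q=G\ell$ and $\mu=\ell^{-1}D_1\ell$. The fields $X_f$ lift by $\ell^{-1}X_f(\ell)=\epsilon$, and so does $D_0$. The algebra $\dd$ acts by the symmetries $w(\ell)=-w\ell$. Put $\lambda=\delta\ell\,\ell^{-1}$, so that $\delta\mu=\Ad_{\ell^{-1}}D_1\lambda$. For $f=\langle\epsilon,\mu\rangle$,
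$$i_{X_f}\tfrac12\langle\lambda\wedge D_1\lambda\rangle\equiv\langle\epsilon,\delta\mu\rangle\equiv i_{X_f}\omega .$$
The lifted fields take arbitrary values on each finite jet. Parts (i) and (iv) of Lemma \ref{lem:basic} hold on any jet space, and (iv) gives $\omega=\frac12\langle\lambda\wedge D_1\lambda\rangle+D_1C$ for a vertical $2$-form $C$. Hence
$$i_w\omega=D_1\alpha_w,\qquad\alpha_w=-\tfrac12\langle w,\lambda\rangle+i_wC,\qquad\alpha_w(w')+\alpha_{w'}(w)=\langle w,w'\rangle .$$
For $\xi\in\g$ we have $i_\xi\omega=0$, so $\alpha_\xi=0$ by (i). Therefore $\alpha_w=\langle w,\Theta\rangle$ for a $\g$-valued vertical form $\Theta$ with $\Theta(\xi)=\xi$. It is equivariant because $\alpha_w$ is uniquely determined by $w$. This verifies (iii) of Theorem \ref{th:main} for the pair $(\dd,\g)$.
\end{proof}

For $\dd=\mathfrak{so}(3)\ltimes\mathfrak{so}(3)^*$ and $\g=\mathfrak{so}(3)^*$, this construction gives $SO(3)$-strands and their reduction by rotations. Now take $\dd=\mathfrak{sl}(2,\mathbb{C})$ with the imaginary part of the Killing form, and let $\g$ be the upper triangular matrices with real diagonal. We obtain strands on $SU(2)$, among them the Yang--Baxter deformation of the chiral model \cite{Klimcik}. They keep a Poisson reduction of rank three, but it is no longer spanned by symmetries. By Theorem \ref{th:higher}, no reduction of this kind exists over a base of dimension three or more.

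\begin{thebibliography}{99}

\bibitem{AS} A. Alekseev and T. Strobl. Current algebras and differential geometry. \emph{J. High Energy Phys.}, \textbf{03}:035, 2005.

\bibitem{Anderson} I. M. Anderson. \emph{The Variational Bicomplex}. Utah State University, 1989.

\bibitem{BC} M. \'A. Berbel and M. Castrill\'on L\'opez. Poisson--Poincar\'e reduction for field theories. \emph{J. Geom. Phys.}, \textbf{191}:104879, 2023.

\bibitem{BCaff} M. \'A. Berbel and M. Castrill\'on L\'opez. Hamiltonian reduction in affine principal bundles. arXiv:2603.19135, 2026.

\bibitem{BCsub} M. \'A. Berbel and M. Castrill\'on L\'opez. Lie--Poisson reduction in principal bundles by a subgroup of the structure group. arXiv:2604.08288, 2026.

\bibitem{Blacker} C. Blacker. Reduction of multisymplectic manifolds. \emph{Lett. Math. Phys.}, \textbf{111}:64, 2021.

\bibitem{CM} M. Castrill\'on L\'opez and J. E. Marsden. Some remarks on Lagrangian and Poisson reduction for field theories. \emph{J. Geom. Phys.}, \textbf{48}:52--83, 2003.

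\bibitem{CDR} R. Conti, S. Doplicher and J. E. Roberts. Superselection theory for subsystems. \emph{Comm. Math. Phys.}, \textbf{218}:263--281, 2001.

\bibitem{GPR} F. Girelli, C. Pollack and A. Riello. Beyond Noether: a covariant study of Poisson--Lie symmetries in low dimensional field theory. \emph{SciPost Phys.}, \textbf{20}:057, 2026.

\bibitem{Klimcik} C. Klim\v{c}\'ik. Yang--Baxter $\sigma$-models and dS/AdS T-duality. \emph{J. High Energy Phys.}, \textbf{12}:051, 2002.

\bibitem{KS} C. Klim\v{c}\'ik and P. \v{S}evera. Dual non-Abelian duality and the Drinfeld double. \emph{Phys. Lett. B}, \textbf{351}:455--462, 1995.

\bibitem{KSloop} C. Klim\v{c}\'ik and P. \v{S}evera. Poisson--Lie T-duality and loop groups of Drinfeld doubles. \emph{Phys. Lett. B}, \textbf{372}:65--71, 1996.

\bibitem{KV} I. S. Krasil'shchik and A. M. Vinogradov. Nonlocal trends in the geometry of differential equations: symmetries, conservation laws, and B\"acklund transformations. \emph{Acta Appl. Math.}, \textbf{15}:161--209, 1989.

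\bibitem{MR} J. E. Marsden and T. Ratiu. Reduction of Poisson manifolds. \emph{Lett. Math. Phys.}, \textbf{11}:161--169, 1986.

\bibitem{MW} J. E. Marsden and A. Weinstein. Reduction of symplectic manifolds with symmetry. \emph{Rep. Math. Phys.}, \textbf{5}:121--130, 1974.

\bibitem{MSTS} I. Marshall and M. Semenov-Tian-Shansky. Poisson groups and differential Galois theory of Schroedinger equation on the circle. \emph{Comm. Math. Phys.}, \textbf{284}:537--552, 2008.

\bibitem{Marvan} M. Marvan. On zero-curvature representations of partial differential equations. In \emph{Differential Geometry and Its Applications (Opava, 1992)}, pages 103--122. Silesian University, 1993.

\bibitem{Olver} P. J. Olver. \emph{Applications of Lie Groups to Differential Equations}. Springer, second edition, 1993.

\bibitem{Severa} P. \v{S}evera. Poisson--Lie T-duality and Courant algebroids. \emph{Lett. Math. Phys.}, \textbf{105}:1689--1701, 2015. Section numbers refer to arXiv:1502.04517.

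\bibitem{Weinstein} A. Weinstein. The local structure of Poisson manifolds. \emph{J. Differential Geom.}, \textbf{18}:523--557, 1983.

\bibitem{Wilson} G. Wilson. On the quasi-Hamiltonian formalism of the KdV equation. \emph{Phys. Lett. A}, \textbf{132}:445--450, 1988.

\end{thebibliography}
\end{document}
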